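\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Risk Sensitivity and Saving under Persistent Lognormal Income}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether greater risk sensitivity raises saving when income is persistent and households cannot borrow. For general monotone Markov income it need not. We prove that it does under logarithmic period utility and Gaussian autoregressive log income. In continuous time, consumption falls with risk sensitivity at every state, for all levels of persistence, volatility and risk aversion, and every nonnegative interest rate below the discount rate. In discrete time the comparison is strict. It holds for all levels of risk aversion when the discount factor $\beta$ and autocorrelation $\phi$ satisfy $\beta^3\phi^4\le4(1-\beta)$, and otherwise up to an explicit bound, which exceeds 65 in all of Aiyagari's calibrations. Under the same conditions the discrete-time production economy has a unique stationary equilibrium, whose interest rate is strictly decreasing in risk aversion. The proofs show that richer households have more favorable worst-case beliefs.
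\end{abstract}

\maketitle

\section{Introduction}

Models of robustness and recursive utility are often used to explain high precautionary wealth and low safe interest rates. The explanation rests on a comparative static: households that are more averse to risk, or more concerned about misspecification, save more. Until recently this appeared to be settled. \citet{BL19} stated it for risk-sensitive preferences and every stochastically monotone income process. \citet{MSW26} have now shown that the statement is false. They recover it for independent income. For persistent income they recover it only when one of the two risk sensitivities is sufficiently close to zero or sufficiently large, and they show that saving can fall and equilibrium interest rates can rise in between. This leaves open the case of most interest in applications, in which income is persistent and both parameters take ordinary values.

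We study that case for the standard income process, a Gaussian autoregression in logs. Households cannot borrow, and their preferences are
\begin{equation}\label{eq:pref}
V_t=\log c_t-\frac{\beta}{\gamma}\log\E_t\,e^{-\gamma V_{t+1}} .
\end{equation}
These are the multiplier preferences of \citet{HS08}. They are also Epstein--Zin preferences with unit intertemporal elasticity and relative risk aversion $1+\theta$, where $\theta:=\gamma/(1-\beta)$ \citep{Tal00}.

Our first contribution is a monotonicity theorem for saving. In continuous time, with Ornstein--Uhlenbeck log income and a nonnegative interest rate below the discount rate, consumption is decreasing in $\theta$ on all of $[0,\infty)$, at every state (Theorem~\ref{t:ct}). There is no intermediate region. In discrete time, with autocorrelation $\phi$ and innovation variance $\sigma^2$, saving is increasing in $\theta$, and strictly so where it is positive (Theorem~\ref{t:house}). This holds on all of $[0,\infty)$ if $\beta^3\phi^4\le4(1-\beta)$ or $\phi=1$. In every other case it holds for $\theta\le16(1-\phi)/(\phi^2\sigma^2)$.

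Our second contribution concerns equilibrium. Under the same discrete-time conditions, saving also increases with the interest rate. The economy of \citet{Aiy94} then has exactly one stationary equilibrium. Its interest rate is strictly decreasing in risk aversion, and its capital stock is strictly increasing (Theorem~\ref{t:eq}). Six of Aiyagari's eight income calibrations are covered for every level of risk aversion, and the other two up to relative risk aversion 65 and 260.

The mechanism is that a richer household has a more favorable worst-case income law. This is not immediate, because good news about income can lower saving, and lower wealth makes the worst-case law more adverse. We control this feedback in two steps. First, the value function, although concave in wealth, is jointly \emph{convex} in log wealth and log income. Second, this convexity makes the worst-case dynamics monotone after a suitable change of viewpoint. In discrete time we change the order on the state space. In continuous time we change the clock, and measure time by cumulative income.

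The results have limits. They use logarithmic period utility and Gaussian shocks. In discrete time we do not know what happens when both conditions above fail. In continuous time we do not treat negative interest rates or prove uniqueness of equilibrium.

\subsection*{Related literature}

The closest work is \citet{MSW26}, which allows general period utility and finite-state income. We take from it the question and the use of likelihood ratios to compare worst-case laws. Our proof that wealth diverges under expected utility adapts their argument, which is in the tradition of \citet{CW00}. \citet{BCL12} treat comparative risk aversion in two periods. Closed-form comparisons are available with quadratic or exponential utility and no borrowing constraint \citep{HST99,LNY19}. \citet{WWY16} study recursive utility with permanent shocks and a borrowing constraint. \citet{AT26a,AT26b} prove existence of equilibrium with Epstein--Zin utility and two income states, and the first of these papers reports numerically that the interest rate falls with risk aversion.

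For expected utility, equilibrium is known to be unique when relative risk aversion is at most one \citep{Lig20,AHLLM22,Hof25}. It can fail to be unique otherwise \citep{Aci18,Wal26}. Theorem~\ref{t:eq} keeps the intertemporal elasticity at one and allows risk aversion above one. We are not aware of an earlier uniqueness theorem for such preferences in this economy.

\subsection*{Organization}
Section~\ref{s:ex} illustrates the difficulty. Sections~\ref{s:ifp} and~\ref{s:ge} describe the household problem and the equilibrium. Section~\ref{s:cs} gives the comparative statics in discrete time, and Section~\ref{s:ct} those in continuous time. Proofs are in the appendices. The words increasing and decreasing are used in the weak sense.

\section{A Motivating Example}\label{s:ex}

Consider a household with utility $\log c_0+\beta\log c_1$, assets $b>0$ and gross return $R$. It earns $e^z$ today and $e^{\phi z}$ tomorrow, where $0<\phi<1$. It saves
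\[
s(b,z)=\max\Big\{0,\ \frac{\beta(b+e^z)-e^{\phi z}/R}{1+\beta}\Big\}.
\]
When $z$ is low, saving is positive and strictly \emph{decreasing} in $z$, because the news about tomorrow outweighs the receipt today. The state dynamics are therefore not monotone in the componentwise order used, for example, by \citet{HP92}. However, $s(e^{\phi t}b,z+t)\ge e^{\phi t}s(b,z)$ for $t\ge0$. This suggests the order
\begin{equation}\label{eq:order}
(b_1,z_1)\preceq(b_2,z_2)\quad\iff\quad z_1\le z_2\ \text{ and }\ b_2\ge e^{\phi(z_2-z_1)}b_1 .
\end{equation}

The following informal argument explains why monotone dynamics matter. The value of a robust household is $\min_P\{U(b;P)+\KL(P)/\theta\}$, where $U(b;P)$ is maximal expected utility under the income law $P$ and $\KL$ is discounted relative entropy. Let $P_b$ be the minimizer. If $b_1<b_2$ and $P_{b_2}$ delivers more income than $P_{b_1}$, then $P_{b_2}$ can be the minimizer at $b_2$ only if $\KL(P_{b_2})\le\KL(P_{b_1})$. Raising $\theta$ lowers the value at the rate $\KL(P_b)/\theta^2$. The poorer household thus loses more, so the marginal value of wealth rises and consumption falls.

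\section{An Income Fluctuation Problem with Lognormal Income}\label{s:ifp}

\subsection{Preferences and Environment}
Labor income is $y_t=e^{z_t}$, where $z_{t+1}=\phi z_t+\sigma\varepsilon_{t+1}$, the $\varepsilon_t$ are independent standard normal, $\sigma>0$ and $\phi\in[0,1]$. A household with assets $b\ge0$ has cash $a=b+y$. It consumes $c$, saves $s=a-c\ge0$, and starts the next period with assets $Rs$. With $\beta\in(0,1)$ and $v=(1-\beta)V$, the Bellman equation for \eqref{eq:pref} is
\begin{align}
h(b,z)&=-\theta^{-1}\log\E_z\,e^{-\theta v(b,z')},\label{eq:h}\\
v(b,z)&=\max_{0\le s<a}\big\{(1-\beta)\log(a-s)+\beta h(Rs,z)\big\}.\label{eq:v}
\end{align}
At $\theta=0$, \eqref{eq:h} is read as an expectation. The value function is the limit of the finite-horizon values $v_n$, obtained by iterating \eqref{eq:h}--\eqref{eq:v} from $v_0=\log(b+y)$.

The \emph{worst-case law} of $z'$ at the post-saving state $(b,z)$ has density proportional to
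\begin{equation}\label{eq:tilt}
\exp\big\{-\theta v(b,z')-(z'-\phi z)^2/(2\sigma^2)\big\}.
\end{equation}
We write $\E^*$ and $\Cov^*$ for moments under this law.

\subsection{Optimality Results}

\begin{proposition}[Existence and shape of the solution]\label{p:shape}
Let $R>0$ and $\theta\ge0$. Then $v_n$ converges locally uniformly to a solution $v$ of \eqref{eq:h}--\eqref{eq:v}. The optimal policies $c$ and $s$ are unique and continuous in $(b,z,R,\theta)$, and $v_b=(1-\beta)/c$. Moreover:
\begin{enumerate}
\item $c\ge(1-\beta)(b+y)$, and the slope of $c$ in $b$ lies in $[1-\beta,1]$.
\item $v(e^x,z)$ is jointly convex in $(x,z)$, and increasing and $1$-Lipschitz in each variable.
\item $c$ is strictly increasing in $z$, and $c(e^tb,z+t)\le e^tc(b,z)$ for $t\ge0$.
\item The map $(b,z)\mapsto(Rs(b,z),z)$ preserves the order $\preceq$.
\end{enumerate}
\end{proposition}

No restriction on $\theta$ is needed here. Since $h_b=\E^*v_b$, the first-order condition is the Euler inequality
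\begin{equation}\label{eq:euler}
1/c(b,z)\ge\beta R\,\E^*\big[1/c(Rs,z')\big],\qquad\text{with equality if }s>0 .
\end{equation}

\section{General Equilibrium}\label{s:ge}

Let $\phi<1$, and let $\bar y$ be the stationary mean of $y_t$.

\begin{proposition}[Stationary wealth]\label{p:stat}
If $\beta R<1$, then the optimal state process has a unique stationary distribution, to which it converges weakly from every initial state. Stationary mean saving $S(R,\theta)$ is continuous and at most $\beta\bar y/(1-\beta R)$. Moreover, $S(R,0)\to\infty$ as $R\uparrow1/\beta$.
\end{proposition}

A competitive firm produces $K^\alpha N^{1-\alpha}$ with $\alpha\in(0,1)$ and depreciation rate $\delta\in[0,1]$. Labor supply is $N=\bar y$. Preferences are homothetic, so capital supply at wage $w$ is $wS(R,\theta)$. The firm's first-order conditions give $K/w=\alpha\bar y/[(1-\alpha)(R-1+\delta)]$. A \emph{stationary equilibrium} is therefore identified with a return $R\in(1-\delta,1/\beta)$ such that
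\begin{equation}\label{eq:clear}
(R-1+\delta)\,S(R,\theta)=\alpha\bar y/(1-\alpha).
\end{equation}

\section{Comparative Statics}\label{s:cs}

\begin{assumption}\label{a:main}
At least one of the following holds:
\[
\text{(a)}\ \ \theta\phi^2\sigma^2\le16(1-\phi);\qquad
\text{(b)}\ \ \beta^3\phi^4\le4(1-\beta)\ \text{ or }\ \phi=1 .
\]
\end{assumption}

Let $\Theta$ be the set of $\theta\ge0$ for which Assumption~\ref{a:main} holds. It is an interval containing zero, and it does not depend on $R$. Under (b) it is $[0,\infty)$.

Condition (b) holds for every $\phi$ when $\beta\le0.84$, and for $\phi\le0.65$ when $\beta=0.96$. For $\phi<1$, condition (a) reads $\theta\le16/[\phi^2(1+\phi)\Var z]$, where $\Var z$ is the stationary variance of log income. It thus holds whenever $\theta\le8/\Var z$, whatever the persistence. For the processes of \citet{Aiy94}, before discretization and with $\beta=0.96$, the admissible relative risk aversion $1+\theta$ is as follows.
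\begin{center}
\begin{tabular}{c|cccc}
$\sqrt{\Var z}$&$\phi=0$&$\phi=0.3$&$\phi=0.6$&$\phi=0.9$\\\hline
$0.2$&any&any&any&up to $260$\\
$0.4$&any&any&any&up to $65$
\end{tabular}
\end{center}

\subsection{Household Saving}

The key step is that the worst-case law respects the order \eqref{eq:order}.

\begin{proposition}[Monotone worst-case beliefs]\label{p:couple}
Let $\theta\in\Theta$ and $(b_1,z_1)\preceq(b_2,z_2)$. Draw $z_1'$ and $z_2'$ at the same quantile of the respective worst-case laws. Then $(b_1,z_1')\preceq(b_2,z_2')$.
\end{proposition}

Together with Proposition~\ref{p:shape}(iv), this says that a household that starts richer earns more at every future date, when each household faces its own worst-case law.

\begin{theorem}[Monotone saving]\label{t:house}
Let $R>0$.
\begin{enumerate}
\item If $\theta_1<\theta_2$ lie in $\Theta$, then $s_{\theta_2}(b,z)\ge s_{\theta_1}(b,z)$ at every state. The inequality is strict whenever $s_{\theta_1}(b,z)>0$.
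\item If $\theta\in\Theta$, then $s(b,z)$ is increasing in $R$ at every state.
\end{enumerate}
\end{theorem}

\subsection{Stationary Equilibrium}

\begin{theorem}[Uniqueness and strict equilibrium comparison]\label{t:eq}
Let $\phi<1$.
\begin{enumerate}
\item If $\beta R<1$ and $\theta_1<\theta_2$ lie in $\Theta$, then stationary wealth under $\theta_2$ first-order stochastically dominates that under $\theta_1$, conditional on $z$. If $S(R,\theta_1)>0$, then $S(R,\theta_2)>S(R,\theta_1)$.
\item For each $\theta\in\Theta$ there is exactly one stationary equilibrium.
\item The equilibrium return is continuous and strictly decreasing on $\Theta$. Equilibrium capital, output and the wage are strictly increasing.
\end{enumerate}
\end{theorem}

\section{Continuous Time}\label{s:ct}

In continuous time no analogue of Assumption~\ref{a:main} is needed. Let $y=e^z$ and
\[
dz_t=-kz_t\,dt+\sigma\,dB_t,\qquad \dot b_t=rb_t+y_t-c_t,\qquad b_t\ge0,
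\]
where $B$ is a Brownian motion, $k,\sigma>0$ and $0\le r<\rho$. A \emph{plan} is a positive consumption process, progressively measurable in the income history, that keeps $b_t\ge0$. A \emph{distortion} is a bounded progressively measurable process $\eta$. It replaces the drift of $z$ by $-kz-\sigma\eta$. The household solves
\begin{equation}\label{eq:game}
v(b,z)=\sup_c\inf_\eta J(c,\eta),\qquad
J(c,\eta):=\E^\eta\int_0^\infty e^{-\rho t}\Big(\rho\log c_t+\frac{\eta_t^2}{2\theta}\Big)dt .
\end{equation}
When $\theta=0$ we set $\eta\equiv0$ and omit the penalty. Relative risk aversion is again $1+\theta$.

\begin{proposition}[Existence and shape in continuous time]\label{p:ct}
The functions $v,v_b,v_z,v_{zz}$ are continuous on $[0,\infty)\times\RR$. With $c:=\rho/v_b$ and $s:=rb+y-c$,
\begin{equation}\label{eq:hjb}
\rho v=\rho\log c+s\,v_b-kzv_z+\tfrac12\sigma^2(v_{zz}-\theta v_z^2),
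\end{equation}
and the feedback rule $c$ is optimal. Moreover:
\begin{enumerate}
\item $0\le v_z\le1$, $s(0,z)\ge0$, and $1/c\le e^{-z}+M$ for a constant $M$.
\item $c-\rho b$ is increasing in $b$, $c$ is increasing in $z$, and $c(e^tb,z+t)\le e^tc(b,z)$ for $t\ge0$.
\item The saving rate $s/y$ is increasing in $z$.
\item For $b>0$, $c(b,z)$ is continuous in $(r,\theta)$, locally uniformly in $(b,z)$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Global monotonicity]\label{t:ct}
For all $k,\sigma>0$, $0\le r<\rho$ and $0\le\theta_1<\theta_2$, we have $c_{\theta_2}(b,z)\le c_{\theta_1}(b,z)$ at every state.
\end{theorem}

The proof rests on part (iii) of Proposition~\ref{p:ct}. Saving per unit of time need not increase with income, but saving per unit of income does. When time is measured by cumulative income, the worst-case dynamics are therefore monotone. The richer household receives each dollar of income sooner, which is an advantage when $r\ge0$.

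Let $S(r,\theta)$ be stationary mean wealth. With the firm of Section~\ref{s:ge} and a depreciation rate $\delta\ge0$, the equilibrium condition is $(r+\delta)S(r,\theta)=\alpha\bar y/(1-\alpha)$.

\begin{theorem}[Equilibrium comparison in continuous time]\label{t:cteq}
For each $r\in[0,\rho)$ and $\theta\ge0$ there is a unique stationary distribution. Conditional on $z$, stationary wealth is increasing in $\theta$ in the sense of first-order stochastic dominance.

Let $\theta_1<\theta_2$, and suppose that $\delta S(0,\theta_2)<\alpha\bar y/(1-\alpha)$, which is automatic if $\delta<\rho\alpha/(1-\alpha)$. Then the set of equilibrium rates in $[0,\rho)$ is nonempty and compact under both parameters. Its smallest and largest elements are weakly lower under $\theta_2$.
\end{theorem}

\appendix

\section{Preliminaries}

We use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
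\item If a ratio of densities $p_2/p_1$ is increasing, then each quantile of $p_2$ is at least that of $p_1$. Two increasing functions of a random variable have nonnegative covariance. It is positive if both are strictly increasing and the variable is nondegenerate.
\item For $\theta>0$, $-\theta^{-1}\log\E e^{-\theta f}=\min_P\{\E_Pf+\KL(P)/\theta\}$, where $\KL$ is relative entropy. The minimizer has density proportional to $e^{-\theta f}$.
\item Marginals of log-concave functions are log-concave \citep{Pre73}.
\item Let a density on $\RR$ be proportional to $e^{-\Phi}$, with $\Phi\in C^2$ and $\inf\Phi''>0$. For Lipschitz $f$, integration by parts gives $\Cov(\Phi',f)=\E f'$. Also $\Var f\le\E[f'^2/\Phi'']$ \citep{BrL76}.
\item If $f$ is $C^1$ and $F(b_2)-F(b_1)\ge f'(b_2)(b_2-b_1)$ for all $b_1<b_2$, then $F-f$ is increasing. This follows by summing over fine partitions.
\end{enumerate}

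If $v$ is increasing and $1$-Lipschitz in $z$, then (P1) shows that a draw from \eqref{eq:tilt} can be written as
\begin{equation}\label{eq:shift}
z'=\phi z+\sigma\varepsilon-\iota,\qquad\varepsilon\sim N(0,1),\quad0\le\iota\le\theta\sigma^2 .
\end{equation}
This justifies the differentiations under the integral sign below.

We write $L(x,z):=v(e^x,z)$ and $H(x,z):=h(e^x,z)$. We also write $W(A,z)$ for the right side of \eqref{eq:v} at cash $a=e^A$.

\section{Proof of Proposition~\ref{p:shape}}\label{s:pfshape}

Let $\mathcal V$ be the set of continuous $v$ that have a continuous derivative $0<v_b\le e^{-z}$ and satisfy:
\begin{enumerate}[label=(V\arabic*)]
\item $e^v$ is concave in $b$;
\item $L$ is convex and increasing in $z$, and $L(x+t,z+t)\le L(x,z)+t$ for $t\ge0$;
\item $v_b$ is decreasing in $z$;
\item $L_x$ is increasing along the direction $(1,1)$.
\end{enumerate}
Clearly $v_0\in\mathcal V$. We show that one Bellman step preserves $\mathcal V$.

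\emph{Step 1. The certainty equivalent.}
Let $v\in\mathcal V$. Then $h$ satisfies (V1), because $e^h$ is a power mean of order $-\theta\le1$. The function $H$ is convex by (P3), or by averaging if $\theta=0$. The rest of (V2) follows from $z'=\phi z+\sigma\varepsilon$ and $0\le\phi\le1$. By (P1), the law \eqref{eq:tilt} increases with $z$. Hence $h_b=\E^*v_b$ satisfies (V3). We claim that
\begin{equation}\label{eq:Hx}
H_x\ \text{ is increasing along }(\phi,1).
\end{equation}

For $\theta=0$ this is immediate from (V4), so let $\theta>0$. Mollifying $L$ in $(x,z)$ preserves (V2)--(V4) and changes $H$ by a uniformly small amount. We may therefore assume that $L$ is smooth with bounded derivatives. Put
\[
D:=\partial_x+\partial_z,\qquad m:=DL_x\ge0,\qquad n:=L_{zz}\ge0,\qquad d:=-(DL)_z .
\]
Differentiating $H=-\theta^{-1}\log\E e^{-\theta L(x,\phi z+\sigma\varepsilon)}$ gives
\begin{equation}\label{eq:DH}
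\phi H_{xx}+H_{xz}=\phi\big[\E^*m-\theta\Cov^*(L_x,DL)\big].
\end{equation}
In the basis $(D,\partial_z)$, the Hessian of $L$ has diagonal entries $m-d$ and $n$, and off-diagonal entry $-d$. Convexity gives $(m-d)n\ge d^2$. With $d_+:=\max\{d,0\}$ and $0/0:=0$, it follows that $m\ge d_++d_+^2/n$.

Fix $x$ and let $N(z'):=\int_0^{z'}d_+(x,u)\,du$. The functions $N$, $-L_x$ and $N+DL$ are increasing in $z'$. Applying (P1) to the pairs $(-L_x,N+DL)$ and $(N+DL,N)$ gives
\[
\Cov^*(L_x,DL)\le\Cov^*(-L_x,N)\le\Cov^*(L_z,N)+\Var^*N .
\]
Write the density \eqref{eq:tilt} as $e^{-\Phi}$. Then $\Phi'-\theta L_z$ is increasing and $\Phi''\ge\theta n$. By (P1) and (P4),
\[
\theta\Cov^*(L_z,N)\le\Cov^*(\Phi',N)=\E^*d_+,\qquad\theta\Var^*N\le\E^*[d_+^2/n].
\]
Thus $\theta\Cov^*(L_x,DL)\le\E^*m$, and \eqref{eq:Hx} follows from \eqref{eq:DH}. Combining \eqref{eq:Hx} with convexity, we see that $bh_b(b,z)$ is increasing for $\preceq$.

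\emph{Step 2. The saving decision.}
Now let $v$ denote the next iterate. The objective in \eqref{eq:v} is strictly concave, so $s$ is unique and continuous, and $v_b=(1-\beta)/c$.

The function $U:=e^W=\max c^{1-\beta}(e^h)^\beta$ is positive and concave in $a$, which gives (V1). Concavity also implies that $U/U_a\ge a$ and that $U/U_a$ has slope at least one in $a$. Since $c=(1-\beta)U/U_a$, the lower bounds in (i) follow. The first-order condition is $(1-\beta)/c\ge\beta Rh_b(Rs,z)$, with equality if $s>0$. As $h_b$ is decreasing in both arguments, $s$ is increasing in $a$, and $c$ is increasing in $z$ at fixed $a$. This proves (i), (V3) and the strict monotonicity in (iii).

Write $s=\omega a$. Then
\[
W(A,z)=\max_{0\le\omega<1}\big\{(1-\beta)(A+\log(1-\omega))+\beta H(A+\log(R\omega),z)\big\},
\]
where the last term is $\beta h(0,z)$ if $\omega=0$. So $W$ is convex and increasing in $(A,z)$, and $W(A+t,z+t)\le W(A,z)+t$ for $t\ge0$. Substituting the convex function $A=\log(e^x+e^z)$ proves (V2).

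For $\omega>0$, the derivative of the maximand in $\omega$ is
\[
-\frac{1-\beta}{1-\omega}+\frac\beta\omega H_x(A+\log(R\omega),z).
\]
By Step 1 it is increasing in $(a,z)$ for $\preceq$. Hence the optimal $\omega$ is increasing in $(a,z)$ for $\preceq$. If $(b_1,z_1)\preceq(b_2,z_2)$, then $(a_1,z_1)\preceq(a_2,z_2)$ because $\phi\le1$. So $\omega_1\le\omega_2$, which proves (iv). Along the ray $(e^tb,z+t)$, cash grows by the factor $e^t$ and $\omega$ increases. This gives the inequality in (iii), and also (V4), since $L_x=(1-\beta)b/c$.

Finally, $W_A=(1-\beta)/(1-\omega)$, so
\begin{equation}\label{eq:WA}
W_A\ \text{ is increasing along }(\phi,1).
\end{equation}

\emph{Step 3. Convergence.}
The choice $s=a/2$ and Jensen's inequality give
\[
-\log2+\beta\log R\le v_1-v_0\le\beta\E_z\log(R+e^{z'-z}).
\]
Thus $|v_1-v_0|\le C(1+|z|)$. By (P2), the difference between two consecutive certainty equivalents lies between the two worst-case expectations of the difference between the values. Using \eqref{eq:shift} and induction, $|v_{n+1}-v_n|\le C\beta^n(1+|z|+n)$, with $C$ locally uniform in $(R,\theta)$.

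So $v_n$ converges locally uniformly in states and parameters, and the limit solves \eqref{eq:h}--\eqref{eq:v}. The unique maximizers converge and are continuous by the maximum theorem. Hence $v\in\mathcal V$, and Steps 1 and 2 apply to it. \qed

\section{Proof of Proposition~\ref{p:couple} and Theorem~\ref{t:house}}

\begin{lemma}[A bound on the feedback]\label{l:feedback}
Let $\theta\in\Theta$ be positive. For each $v_n$, and hence for $v$, we have in the sense of distributions
\begin{equation}\label{eq:feedback}
\phi L_{xz}+L_{zz}\ge-(1-\phi)/(\theta\sigma^2).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (a).} By (V1), $L_{xx}\le L_x-L_x^2\le1/4$. Convexity in the direction $(\phi/2,1)$ then gives $\phi L_{xz}+L_{zz}\ge-\phi^2L_{xx}/4\ge-\phi^2/16$.

\emph{Case (b).} For $n=0$ the left side of \eqref{eq:feedback} is nonnegative, so let $n\ge1$. For a law $P$ of $(z_1,\dots,z_n)$, let $U(a;P)$ be the maximum of
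\[
\E_P\Big[(1-\beta)\sum_{t<n}\beta^t\log c_t+\beta^n\log c_n\Big]
\]
over feasible plans with initial cash $a$. Let $\KL_t$ be the relative entropy of the conditional law of $z_t$ with respect to $N(\phi z_{t-1},\sigma^2)$, where $z_0=z$. By (P2),
\begin{equation}\label{eq:dual}
W(A,z)\le U(e^A;P)+\theta^{-1}\sum_{t=1}^n\beta^t\E_P\KL_t .
\end{equation}
Let $P^*$ be generated by the optimal policy and the worst-case transitions from $(A,z)$. The Euler conditions are the Kuhn--Tucker conditions of the concave problem defining $U(e^A;P^*)$. So \eqref{eq:dual} is an equality at $P^*$.

Now apply \eqref{eq:dual} at $(A+p,z+q)$, taking for $P$ the image of $P^*$ under $z_t\mapsto z_t+p$ for $t\ge1$. Cash and all future incomes are multiplied by $e^p$, so $U$ rises by exactly $p$. The first innovation is shifted by $p-\phi q$, and each later one by $(1-\phi)p$. The right side is thus a quadratic in $(p,q)$ that touches $W$ from above at $(A,z)$. Its Hessian is bounded by the form
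\[
Q(p,q):=\frac1{\theta\sigma^2}\Big[\beta(p-\phi q)^2+\frac{\beta^2(1-\phi)^2}{1-\beta}\,p^2\Big].
\]
Hence $W-Q/2$ is concave. Since $W$ is convex, it is $C^{1,1}$, and its Hessian $W''$ lies between $0$ and $Q$ almost everywhere.

The vectors $\xi=(0,1)$ and $\xi'=(\phi,1)$ are $Q$-orthogonal. So for every $\lambda>0$,
\[
4W''(\xi,\xi')\ge-W''(\lambda\xi-\xi'/\lambda,\ \lambda\xi-\xi'/\lambda)\ge-\lambda^2Q(\xi)-\lambda^{-2}Q(\xi').
\]
Optimizing over $\lambda$ and using (b),
\[
\phi W_{Az}+W_{zz}\ge-\tfrac12\sqrt{Q(\xi)Q(\xi')}=-\frac{\beta^{3/2}\phi^2}{2\sqrt{1-\beta}}\cdot\frac{1-\phi}{\theta\sigma^2}\ge-\frac{1-\phi}{\theta\sigma^2}.
\]

It remains to pass from $W$ to $L$. With $\pi:=y/a$, the chain rule gives
\begin{multline*}
(\phi L_{xz}+L_{zz})-(\phi W_{Az}+W_{zz})\\
=\pi\big[(\phi+(1-\phi)\pi)W_{AA}+(1-\phi)(1-\pi)W_A+(2-\phi)W_{Az}\big].
\end{multline*}
Concavity in cash gives $W_A\ge W_{AA}$, and \eqref{eq:WA} gives $W_{Az}\ge-\phi W_{AA}$. The bracket is therefore at least $(1-\phi)^2W_{AA}\ge0$.
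\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:couple}]
The argument applies to $v$ and to each $v_n$. The case $\theta=0$ is immediate. Put $t:=z_2-z_1\ge0$. By (V3), the ratio of the second worst-case density to the first is increasing, so $z_1'\le z_2'$. This suffices if $b_1=0$ or $\phi=0$.

Otherwise write $b_1=e^x$ and $b_2=e^{x+u}$, where $u\ge\phi t$. The log ratio of the density of $z_2'-u/\phi$ to that of $z_1'$, at the point $\zeta$, equals a constant plus
\[
-\theta\big[L(x+u,\zeta+u/\phi)-L(x,\zeta)\big]-(u/\phi-\phi t)\,\zeta/\sigma^2 .
\]
By \eqref{eq:feedback}, its slope in $\zeta$ is at most
\[
\big[(u/\phi)(1-\phi)-u/\phi+\phi t\big]/\sigma^2=(\phi t-u)/\sigma^2\le0 .
\]
By (P1), $z_2'-u/\phi\le z_1'$. That is, $b_2\ge e^{\phi(z_2'-z_1')}b_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:house}]
Let $h_n$ be the certainty equivalent of $v_n$. Below, $\E^*$ is the worst-case expectation built from $v_n$, and $c,s$ are the policies that define $v_{n+1}$.

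\emph{Step 1. The derivative in $\theta$.}
For $\theta>0$, put $G_n:=\partial_\theta(\theta v_n)$ and $\Gamma_n:=\partial_\theta(\theta h_n)$. By induction and the envelope theorem, these derivatives exist, are continuous, and grow at most linearly in $|z|+\log(1+b)$. They satisfy $G_0=v_0$ and
\[
\Gamma_n(b,z)=\E^*G_n(b,z'),\qquad G_{n+1}(b,z)=(1-\beta)\log c+\beta\Gamma_n(Rs,z).
\]

\emph{Step 2. A two-point inequality.}
Let $\theta\in\Theta$. We show that whenever $(b_1,z_1)\preceq(b_2,z_2)$,
\begin{equation}\label{eq:two}
G_n(b_2,z_2)-G_n(b_1,z_1)\ge\partial_bv_n(b_2,z_2)\,(a_2-a_1).
\end{equation}
For $n=0$ this is concavity of the logarithm. Suppose it holds for $n$. Coupling $z_1'$ and $z_2'$ as in Proposition~\ref{p:couple} gives
\begin{equation}\label{eq:twoh}
\Gamma_n(b_2,z_2)-\Gamma_n(b_1,z_1)\ge\partial_bh_n(b_2,z_2)(b_2-b_1)+\E\big[\partial_bv_n(b_2,z_2')(y_2'-y_1')\big],
\end{equation}
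where $y_2'\ge y_1'$. The saving decision preserves $\preceq$, so we may apply \eqref{eq:twoh} at the states $(Rs_i,z_i)$. This yields
\[
G_{n+1}(b_2,z_2)-G_{n+1}(b_1,z_1)\ge\frac{1-\beta}{c_2}(c_2-c_1)+\beta R\,\partial_bh_n(Rs_2,z_2)(s_2-s_1).
\]
If $s_2>0$, then $\beta R\,\partial_bh_n(Rs_2,z_2)=(1-\beta)/c_2$. If $s_2=0$, then $s_1=0$. In both cases the right side equals $(1-\beta)(a_2-a_1)/c_2$, which proves \eqref{eq:two} for $n+1$.

\emph{Step 3. Proof of (i).}
Fix $\bar b>0$ and let $g(y):=y/(\bar b+y)$. For $b_2\le\bar b$ we have $\partial_bv_n(b_2,z_2')\ge(1-\beta)/(\bar b+y_2')$. So the last term of \eqref{eq:twoh} is at least $(1-\beta)\E[g(y_2')-g(y_1')]$. Take $z_1=z_2$ and use (P5). It follows that $\Gamma_n-h_n-(1-\beta)\E^*g(y')$ is increasing in $b$ on $[0,\bar b]$.

Now $\Gamma_n-h_n=\theta\,\partial_\theta h_n$ and $\partial_b\E^*g=\theta\Cov^*(g,-\partial_bv_n)$. Divide by $\theta$, integrate over $[\theta_1,\theta_2]$, differentiate in $b$, and let $n\to\infty$. For $b<\bar b$ we obtain
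\[
h_b^{\theta_2}(b,z)-h_b^{\theta_1}(b,z)\ge(1-\beta)\int_{\theta_1}^{\theta_2}\Cov^*_\theta\big(g(y'),\,-v_b^\theta(b,z')\big)\,d\theta .
\]
This extends to $\theta_1=0$ by continuity. Both arguments of the covariance are strictly increasing in $z'$, so the right side is positive. The marginal benefit of saving is therefore strictly higher under $\theta_2$, at every level of saving. Strict concavity of the objective gives (i).

\emph{Step 4. Proof of (ii).}
Let $Z_n:=\partial v_n/\partial\log R$. Then $Z_0=0$ and, with $b':=Rs$,
\[
Z_{n+1}(b,z)=\beta\big[b'\,\partial_bh_n(b',z)+\E^*Z_n(b',z')\big].
\]
Suppose that $Z_n$ is increasing for $\preceq$. The first term in the bracket is increasing in $(b',z)$ for $\preceq$ by Step 1 of Appendix~\ref{s:pfshape}. The second is increasing by Proposition~\ref{p:couple}. Since saving preserves $\preceq$, $Z_{n+1}$ is increasing for $\preceq$.

In particular, every $Z_n$ is increasing in $b$. So $\partial_bv_n$ is increasing in $R$, and consumption is decreasing in $R$. Let $n\to\infty$.
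\end{proof}

\section{Proof of Proposition~\ref{p:ct} and Theorem~\ref{t:ct}}

\subsection{Construction of the Solution}

\begin{proof}[Proof of Proposition~\ref{p:ct}]
For a period length $\Delta>0$, consider the model of Section~\ref{s:ifp} with $\beta=e^{-\rho\Delta}$, $R=e^{r\Delta}$, $\phi=e^{-k\Delta}$ and innovation variance $\sigma_\Delta^2=\sigma^2(1-\phi^2)/(2k)$. Let $v^\Delta,h^\Delta,c^\Delta$ be its solution evaluated at $(b/\Delta,z)$. In these units,
\[
b'=R\big(b+\Delta(y-c^\Delta)\big),\qquad v_b^\Delta=(1-\beta)/(\Delta c^\Delta).
\]

\emph{Step 1. Bounds uniform in $\Delta$.}
Consuming labor income gives $v^\Delta\ge-|z|-\theta\sigma_\Delta^2/[2(1-\beta)]$. Jensen's inequality and the budget constraint give
\[
v^\Delta\le\log\Big[(1-\beta)\Big(b/\Delta+\sum_t\beta^t\E_zy_t\Big)\Big].
\]
So $v^\Delta$ is locally bounded as $\Delta\to0$. By Proposition~\ref{p:shape}, $\log c^\Delta$ is $1$-Lipschitz in $z$ and in $\log b$.

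For a lower bound on consumption, put
\[
q:=\sqrt{\beta R},\qquad M_0:=e^{(\theta+1/2)\sigma_\Delta^2/(1-\phi)},\qquad M:=\frac{(1-\phi)M_0}{1-q},\qquad\Lambda(z):=e^{-z}+M .
\]
By \eqref{eq:shift} and the weighted arithmetic--geometric mean inequality, $\E^*e^{-z'}\le\phi e^{-z}+(1-\phi)M_0$. Hence $\beta R\,\E^*\Lambda(z')\le q\Lambda(z)$. Let $m:=\sup_z[c^\Delta(0,z)\Lambda(z)]^{-1}$, which is finite by Proposition~\ref{p:shape}(i). At $b=0$, either $c^\Delta=y$ or \eqref{eq:euler} is an equality. Therefore $m\le\max\{1,qm\}$, so $m\le1$ and $1/c^\Delta\le\Lambda$. The constant $M$ stays bounded as $\Delta\to0$.

For an upper bound, start from $(b,z)$ with $b>0$ and follow the worst-case transitions. Let $\tau$ be the first date with $b_{\tau+1}>b_\tau-\Delta\sqrt b$. Since wealth is nonnegative, $\tau\Delta\le\sqrt b$. Also $b_\tau\le b$, so $c_\tau\le y_\tau+rb+\sqrt b$. By \eqref{eq:euler}, $(\beta R)^t/c_t$ is a supermartingale. Optional stopping, Jensen's inequality and \eqref{eq:shift} give
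\begin{equation}\label{eq:cup}
c^\Delta(b,z)\le e^{\rho\sqrt b}\Big(\E_z\max_{t\le\sqrt b}e^{z_t}+rb+\sqrt b\Big),
\end{equation}
where $z_t$ is now the undistorted Ornstein--Uhlenbeck process. The right side tends to $e^z$ as $b\downarrow0$.

\emph{Step 2. Passage to the limit.}
Along a subsequence, $v^\Delta\to v$ and $c^\Delta\to c$ locally uniformly on $b>0$, with $v_b=\rho/c$. Monotonicity in $b$ and the bounds above let us extend $v$ and $c$ continuously to $b=0$. By \eqref{eq:cup}, $c(0,z)\le e^z$. The other claims in (i) and (ii) pass to the limit.

For $b>0$ we have $b'-b=\Delta s+o(\Delta)$, and $h^\Delta_b=\E^*v^\Delta_b\to v_b$ by \eqref{eq:shift}. The Bellman equation then gives, locally uniformly,
\[
(h^\Delta-v^\Delta)/\Delta\to F:=\rho v-\rho\log c-sv_b .
\]
Let $\psi(v):=(1-e^{-\theta v})/\theta$, with $\psi(v):=v$ if $\theta=0$. Then $\psi(h^\Delta)=P_\Delta\psi(v^\Delta)$, where $P_\Delta$ is the Ornstein--Uhlenbeck semigroup. Let $\mathcal A=-kz\partial_z+\frac12\sigma^2\partial_z^2$ be its generator. Fix $b>0$, integrate $[P_\Delta\psi(v^\Delta)-\psi(v^\Delta)]/\Delta$ against a test function of $z$, and move $P_\Delta$ onto the test function. In the limit,
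\[
\mathcal A\psi(v)=e^{-\theta v}F
\]
in distributions. This is a linear ordinary differential equation in $z$, whose right side is continuous on $[0,\infty)\times\RR$. Hence $v_z$ and $v_{zz}$ exist and are continuous up to $b=0$, and the equation is \eqref{eq:hjb}.

For (iii), let $t\ge0$. By (ii),
\[
c(b,z+t)\le e^tc(e^{-t}b,z)\le e^t\big[c(b,z)-\rho b(1-e^{-t})\big].
\]
So $(c-\rho b)/y$ is decreasing in $z$. Consequently $s/y=1-(c-\rho b)/y-(\rho-r)b/y$ is increasing in $z$.

\emph{Step 3. Verification.}
The function $s$ is continuous and decreasing in $b$, and $s(0,z)\ge0$. So $\dot b=s(b,z_t)$ has a unique nonnegative solution along every income path.

Take any plan $(\tilde c_t,\tilde b_t)$ and any distortion $\eta$, on any filtered space. Let $\chi(u):=u-1-\log u\ge0$. Apply It\^o's formula to $e^{-\rho t}v(\tilde b_t,z_t)$ and use \eqref{eq:hjb}. This gives
\begin{equation}\label{eq:ver}
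J(\tilde c,\eta)=v(\tilde b_0,z_0)+\E\int_0^\infty e^{-\rho t}\Big[\frac{(\eta_t-\theta\sigma v_z)^2}{2\theta}-\rho\chi\Big(\frac{\tilde c_t}{c}\Big)\Big]dt ,
\end{equation}
where $v_z$ and $c$ are evaluated at $(\tilde b_t,z_t)$, and the square is omitted if $\theta=0$. The stochastic integral is a martingale because $v_z$ is bounded. The terminal term vanishes because $|v|\le C(1+|z|+\log(1+b))$ and $\tilde b_t\le e^{rt}(\tilde b_0+\int_0^ty_u\,du)$.

By \eqref{eq:ver}, the feedback rule secures at least $v$ against every $\eta$. Against any plan, the distortion $\eta=\theta\sigma v_z$ gives at most $v$. So $v$ is the value \eqref{eq:game} and $c$ is optimal.

Finally, the bounds of Step 1 are locally uniform in $(r,\theta)$. Along a convergent sequence of parameters, every limit of solutions satisfies these bounds and the distributional equation. By Steps 2 and 3, it is the value function at the limiting parameters. This proves (iv).
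\end{proof}

\subsection{Proof of Theorem~\ref{t:ct}}

Fix $\theta>0$. The \emph{worst-case system} is
\begin{equation}\label{eq:wc}
db=s(b,z)\,dt,\qquad dz=\mu(b,z)\,dt+\sigma\,dB,\qquad\mu:=-kz-\theta\sigma^2v_z .
\end{equation}
By Girsanov's theorem it has a weak solution, which is unique in law. Along it, put $\eta_t:=\theta\sigma v_z(b_t,z_t)$ and
\[
G(b,z):=\E\int_0^\infty\rho e^{-\rho t}\log c_t\,dt,\qquad\mathcal E(b,z):=\E\int_0^\infty e^{-\rho t}\frac{\eta_t^2}2\,dt .
\]
By \eqref{eq:ver}, $v=G+\mathcal E/\theta$. Proposition~\ref{p:ct} also gives
\begin{equation}\label{eq:cross}
0\le-\partial_zv_b\le v_b\le\rho\Lambda(z).
\end{equation}
So $\mu$ is increasing in $b$ and locally Lipschitz on $[0,\infty)\times\RR$.

\begin{lemma}[Optimality under the worst-case law]\label{l:saddle}
Let a filtered space carry a solution of \eqref{eq:wc} from $(b,z)$. Let $\tilde c$ be a progressively measurable plan that is feasible for the same income process from initial wealth $\tilde b$. Then
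\[
\tilde G:=\E\int_0^\infty\rho e^{-\rho t}\log\tilde c_t\,dt\le G(b,z)+v_b(b,z)(\tilde b-b).
\]
\end{lemma}

\begin{proof}
For $\epsilon\in(0,1)$, the plan $c^\epsilon:=(1-\epsilon)c+\epsilon\tilde c$ is feasible, with wealth $b_t+\epsilon(\tilde b_t-b_t)$. By concavity of the logarithm, $J(c^\epsilon,\eta)\ge v(b,z)+\epsilon(\tilde G-G)$. By \eqref{eq:ver} and \eqref{eq:cross},
\[
J(c^\epsilon,\eta)\le v(b+\epsilon(\tilde b-b),z)+\frac{\theta\sigma^2}2\E\int_0^\infty e^{-\rho t}\min\{1,\epsilon X_t\}^2\,dt,
\]
where $X_t:=\rho\Lambda(z_t)|\tilde b_t-b_t|$. Since $r<\rho$ and $z_t$ has uniformly bounded exponential moments, $\E\int e^{-\rho t}X_t\,dt<\infty$. The last term is thus $o(\epsilon)$ by dominated convergence. Let $\epsilon\downarrow0$.
\end{proof}

\begin{lemma}[The income clock]\label{l:clock}
If $b^1<b^2$, then $G(b^2,z)-G(b^1,z)\ge v_b(b^2,z)(b^2-b^1)$.
\end{lemma}

\begin{proof}
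\emph{Step 1. Change of clock.}
Along \eqref{eq:wc}, let $u(t):=\int_0^ty_{t'}\,dt'$. The process $z$ stays within $\theta\sigma^2/k$ of an Ornstein--Uhlenbeck process, so $u(\infty)=\infty$. In the clock $u$, the system becomes
\begin{equation}\label{eq:clock}
db=e^{-z}s(b,z)\,du,\qquad dz=e^{-z}\mu(b,z)\,du+\sigma e^{-z/2}\,d\hat B,
\end{equation}
where $\hat B$ is a Brownian motion. Thus \eqref{eq:clock} has a global weak solution.

The first drift in \eqref{eq:clock} is decreasing in $b$. It is locally Lipschitz in $z$, and increasing in $z$ by Proposition~\ref{p:ct}(iii). The second drift is locally Lipschitz and increasing in $b$. The diffusion coefficient depends only on $z$.

\emph{Step 2. Comparison.}
Take two solutions of \eqref{eq:clock} driven by the same $\hat B$, with $b_0^1\le b_0^2$ and $z_0^1\le z_0^2$. Put $p:=(b^1-b^2)_+$ and $q:=(z^1-z^2)_+$, and stop when either solution leaves a compact set. By the monotonicity properties in Step 1, the drift of $p^2$ is at most $Cpq$, and the drift of $q^2$ is at most $Cq(p+q)$. Gronwall's inequality gives $\E(p^2+q^2)=0$. Hence
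\[
b^1_u\le b^2_u\quad\text{and}\quad z^1_u\le z^2_u\qquad\text{for all }u .
\]
In particular, pathwise uniqueness holds. By \citet{YW71}, weak existence and pathwise uniqueness imply that strong solutions exist and are unique in law. We may therefore construct the solutions from $(b^1,z)$ and $(b^2,z)$ on one Brownian filtration $(\mathcal G_u)$.

\emph{Step 3. Imitation.}
Calendar time for household $i$ is $t^i(u)=\int_0^ue^{-z^i_{u'}}\,du'$. Its inverse $u^i(t)$ is cumulative income. Since $z^1_u\le z^2_u$, we have $I_t:=u^2(t)-u^1(t)\ge0$.

Return both households to calendar time, where each solves \eqref{eq:wc}. Household 2 does so in the filtration $\mathcal G_{u^2(t)}$. The consumption $c^1_t$ of household 1 is adapted to this filtration, because $u^1\le u^2$.

Suppose that household 2 starts with wealth $b^1$ and consumes $c^1$. Its wealth at time $t$ then exceeds that of household 1 by
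\[
e^{rt}\int_0^te^{-rt'}\,dI_{t'}=I_t+r\int_0^te^{r(t-t')}I_{t'}\,dt'\ge0 .
\]
So this plan is feasible. Its expected utility is $G(b^1,z)$, and Lemma~\ref{l:saddle} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ct}]
By Lemma~\ref{l:clock} and (P5), $G-v=-\mathcal E/\theta$ is increasing in $b$. So $\mathcal E^\theta(b,z)$ is decreasing in $b$ for every $\theta>0$.

Let $\theta'>0$, and run the $\theta'$-optimal feedback rule along the worst-case income process for $\theta$. By \eqref{eq:ver} at $\theta'$, and Lemma~\ref{l:saddle} at $\theta$,
\[
v^{\theta'}\le G^\theta+\mathcal E^\theta/\theta'=v^\theta+(1/\theta'-1/\theta)\,\mathcal E^\theta .
\]
Thus $v^\theta$ is concave in $1/\theta$, with supergradient $\mathcal E^\theta$. For $0<\theta_1<\theta_2$ it follows that
\[
v^{\theta_1}(b,z)-v^{\theta_2}(b,z)=\int_{\theta_1}^{\theta_2}\mathcal E^\theta(b,z)\,\theta^{-2}\,d\theta .
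\]
The right side is decreasing in $b$. Hence $v_b^{\theta_1}\le v_b^{\theta_2}$, that is, $c_{\theta_2}\le c_{\theta_1}$. The case $\theta_1=0$ follows from Proposition~\ref{p:ct}(iv) and continuity at $b=0$.
\end{proof}

\section{Proof of Proposition~\ref{p:stat} and Theorems~\ref{t:eq} and~\ref{t:cteq}}

Throughout, $(z_t)$ is a two-sided stationary process under the undistorted law. Let $\mathcal F_0$ be generated by its values up to date zero.

\begin{proof}[Proof of Proposition~\ref{p:stat}]
\emph{Step 1. Stationarity and continuity.}
By Proposition~\ref{p:shape}(i), the map $b\mapsto Rs(b,z)$ is increasing, $\beta R$-Lipschitz, and at most $\beta R(b+y)$. Let $b_0^T$ be wealth at date zero of a household that starts with nothing at date $-T$. It increases with $T$ to an $\mathcal F_0$-measurable limit
\[
b_0\le\sum_{j\ge1}(\beta R)^jy_{-j}.
\]
This defines a stationary solution and gives the bound on $S=\E b_0/R$. Any two wealth paths with the same income approach each other geometrically, which gives uniqueness and convergence. Each $\E b_0^T$ is continuous in $(R,\theta)$, and $\E|b_0-b_0^T|\le(\beta R)^T\E b_0$. So $S$ is continuous.

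\emph{Step 2. Divergence.}
Let $\theta=0$, and suppose that $\E b_0$ stays bounded along a sequence $R\uparrow1/\beta$. The Euler inequality gives $\E[c_0/c_t]\le(\beta R)^{-t}$. Stationarity gives $\E\log(c_0/c_t)=0$. Hence $\E\chi(c_0/c_t)\to0$. Consumption is tight, so $c_t-c_0\to0$ in probability for each $t$. The budget constraint now yields
\[
\sum_{t<T}R^{-t}y_t=\Big(c_0\sum_{t<T}R^{-t}-b_0\Big)+R^{-T}b_T+o_P(1).
\]
Let $R\uparrow1/\beta$ and then $T\to\infty$. It follows that $\sum_{t\ge0}\beta^ty_t$ is a limit in probability of $\mathcal F_0$-measurable variables. This is impossible, since the sum is strictly increasing in the independent shock $\varepsilon_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eq}]
Construct the stationary solutions along the same income path. Saving is increasing in $b$. So by Theorem~\ref{t:house}, stationary wealth and saving are pathwise increasing in $\theta\in\Theta$ and in $R$. The increase in saving with $\theta$ is strict wherever saving under $\theta_1$ is positive. This proves (i).

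The left side of \eqref{eq:clear} is continuous in $R$, and strictly increasing where it is positive. It tends to zero as $R\downarrow1-\delta$. It tends to infinity as $R\uparrow1/\beta$, because $S(R,\theta)\ge S(R,0)$. This proves (ii). Continuity of the solution in $\theta$ follows from joint continuity of $S$.

At the equilibrium return for $\theta_1$ we have $S(R,\theta_1)>0$. By (i), the left side of \eqref{eq:clear} is strictly larger there under $\theta_2$. The equilibrium return is thus strictly lower. The firm's first-order conditions give the rest of (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cteq}]
\emph{Step 1. Stationarity and order.}
By Proposition~\ref{p:ct}, $s$ has slope at most $-(\rho-r)$ in $b$, and $s\le y-(\rho-r)b$. The construction in the proof of Proposition~\ref{p:stat} applies, with contraction factor $e^{-(\rho-r)T}$. It gives a unique stationary distribution, with $S\le\bar y/(\rho-r)$. By Theorem~\ref{t:ct} and comparison of differential equations, stationary wealth is pathwise increasing in $\theta$.

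\emph{Step 2. Continuity in $r$.}
Let $r_j\to r$, and let $b^j$ be the wealth paths started from zero at date $-T$. For each income path they are equi-Lipschitz on $[-T,0]$. By Proposition~\ref{p:ct}(iv), any limit $b$ solves $\dot b=s(b,z)$ where it is positive. Monotonicity in $b$ gives $\liminf_js_j(b^j_t,z_t)\ge s(0,z_t)$ on the zero set of $b$. Almost everywhere on that set, therefore, $0=\dot b\ge s(0,z)\ge0$.

So the limit solves the equation almost everywhere, and it is the unique solution. Dominated convergence and the contraction estimate show that $S$ is continuous in $r$.

\emph{Step 3. Divergence.}
Let $\theta=0$. A household with extra wealth $\epsilon$ can hold it until date $t$. The finite-horizon form of \eqref{eq:ver} gives
\[
v(b+\epsilon,z)-v(b,z)\ge e^{-\rho t}\,\E\big[v(b_t+\epsilon e^{rt},z_t)-v(b_t,z_t)\big].
\]
By Fatou's lemma, $\E[c_0/c_t]\le e^{(\rho-r)t}$. The bounds on $c$ show that $\log c_t$ is integrable.

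Suppose that mean wealth stays bounded along a sequence $r\uparrow\rho$. Then $\sup_{t\le T}c_t$ is tight by \eqref{eq:cup}. Step 2 of the proof of Proposition~\ref{p:stat} applies with integrals in place of sums. It makes $\int_0^\infty e^{-\rho t}y_t\,dt$ measurable with respect to $\mathcal F_0$, a contradiction. Hence $S(r,\theta)\ge S(r,0)\to\infty$ as $r\uparrow\rho$.

\emph{Step 4. Equilibrium.}
The function $(r+\delta)S(r,\theta)-\alpha\bar y/(1-\alpha)$ is continuous in $r$ and increasing in $\theta$. For $\theta\in\{\theta_1,\theta_2\}$, it is negative at $r=0$ and tends to infinity as $r\uparrow\rho$. Its zero set is therefore nonempty and compact. By the intermediate value theorem, both its smallest and its largest zero are weakly lower under $\theta_2$. The sufficient condition on $\delta$ follows from $S(0,\theta)\le\bar y/\rho$.
\end{proof}

\end{document}
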